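# The size of a depth-two threshold circuit for an arbitrary Boolean function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider circuits with one hidden layer of linear threshold gates and one threshold gate at the output. Counting shows that almost all Boolean functions of $n$ variables need $(1-o(1))2^n/n^2$ hidden gates, while the standard construction uses $O(2^n/n)$. We prove that $(1+o(1))2^n/n^2$ gates suffice for every function. The Shannon function of depth-two threshold circuits is therefore asymptotic to $2^n/n^2$. The main step is a partition of an arbitrary subset of the cube into $(1+o(1))2^n/n^2$ hyperplane sections. We obtain the same asymptotics for networks with one hidden layer of rectified linear units and for exact covers by hyperplanes.

*Keywords:* exact hyperplane covers; memorization capacity; Shannon function; threshold circuits.

## 1. Introduction

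We are given a function $f:\{0,1\}^n\to\{0,1\}$ and wish to compute it with one hidden layer of as few gates as possible. A threshold gate is a function

$$\varphi(x)=\mathbf 1\{w_0+w_1x_1+\dots+w_nx_n\ge 0\},\qquad w_0,\dots,w_n\in\mathbb R. \tag{1.1}$$

A depth-two threshold circuit of size $K$ for $f$ is a representation

$$f(x)=\mathbf 1\Big\{\alpha_0+\sum_{j=1}^K\alpha_j\varphi_j(x)\ge0\Big\},\qquad x\in\{0,1\}^n, \tag{1.2}$$

where the $\varphi_j$ are threshold gates and the $\alpha_j$ are real. Denote by $L(f)$ the least possible $K$. The Shannon function of the model is

$$L(n)=\max_f L(f).$$

Letting the output gate read the inputs directly changes $L(f)$ by at most $n$. Logarithms and entropies are in base 2, except for $\ln$.

Our aim is to find the asymptotics of $L(n)$, including the constant. A gate is described by about $n^2$ bits, and Zuev [15] showed that this estimate is sharp. Counting then gives a lower bound of order $2^n/n^2$; see Roychowdhury, Siu and Orlitsky [11] and the discussion in Kane and Williams [6]. To match this bound, almost every gate must account for $n^2$ values of $f$, although it has only $n+1$ parameters.

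For threshold circuits of unrestricted depth, the problem was solved by Nechiporuk [9] and Lupanov [8]. The Shannon function is then asymptotic to $2(2^n/n)^{1/2}$. For depth two, the best upper bound that we have found in the literature is $O(2^n/n)$. It follows from Lupanov's partition of the cube into spheres [7], each of which is handled by a bounded number of gates.

The same gap appears in the study of memorization. Baum [2] showed that $\lceil P/n\rceil$ hidden gates realize any labelling of $P$ points in general position in $\mathbb R^n$. His counting lower bound is smaller by a logarithmic factor. Sakurai [12] gained a logarithmic factor for specially constructed sets of points. In our problem the set of points is the whole cube and cannot be chosen.

A related question was studied by Aaronson, Groenland, Grzesik, Johnston and Kielak [1]. They considered the number of hyperplanes needed to cover a prescribed subset of the cube and no other vertex. They showed that its worst-case order lies between $2^n/n^2$ and $2^n/n$. We determine the asymptotics of this quantity as well.

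We use several earlier ideas. The partition into spheres and the grouping of rows of a table that share a pattern are due to Lupanov. Odlyzko [10] proved that the span of independent uniform $\pm1$ vectors typically contains no further $\pm1$ vectors except their negatives. We need a statement of this kind for vectors drawn from sets that $f$ dictates. For short linear combinations we adapt his argument. For long ones we use the $\ell^2$-flattening method of Bourgain and Gamburd [3], together with a comparison between sumsets and reductions modulo 2 as in Green, Manners and Tao [5].

Section 2 describes the circuit and states the upper and lower bounds. Section 3 treats rectified linear units and hyperplane covers. Section 4 contains the proof of the upper bound. Two lemmas used there, and the remaining theorems, are proved in the Appendix.

## 2. Main results

Call a nonempty set $F\subset\{0,1\}^n$ *flat* if its affine hull in $\mathbb R^n$ contains no other point of the cube. Singletons are flat, and so is a Cartesian product of flat sets.

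Every flat set is the zero set in the cube of a single affine function $E$ with integer coefficients. Indeed, its affine hull is defined by integer equations $E_1=\dots=E_k=0$, and we may take $E=\sum_i B^iE_i$ for a large integer $B$.

We write $d$ for the Hamming distance. On the cube, $d(\cdot,u)$ is an affine function for each fixed $u$.

### 2.1. The circuit and its size

The indicator of a flat set is a difference of two threshold gates. The following construction uses, asymptotically, only one gate per flat set.

Put $\rho=\lceil3\log n\rceil$ and write $x=(x',w)$, with $x'\in\{0,1\}^{n-\rho}$ and $w\in\{0,1\}^\rho$. For each $u\in\{0,1\}^\rho$, partition $\{x':f(x',u)=1\}$ into the least possible number of flat sets. To a part $\{E=0\}$ we attach the gate

$$\mathbf 1\{(\rho+1)E(x')-d(w,u)\ge0\}=\mathbf 1\{E(x')=0,\ w=u\}+\mathbf 1\{E(x')>0\}. \tag{2.1}$$

The last term does not depend on $w$. Hence the sum of all these gates equals $f(x)+\Phi(x')$ for some function $\Phi$. We cancel $\Phi$ with the $2^{n-\rho}\le 2^n/n^3$ gates $\mathbf 1\{d(x',p)\le0\}$, $p\in\{0,1\}^{n-\rho}$, taken with weights $-\Phi(p)$. This expresses $f$ exactly as a linear combination of gates, and $\alpha_0=-1/2$ gives (1.2).

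**Theorem 2.1 (Upper bound).** *Uniformly in $f:\{0,1\}^n\to\{0,1\}$, this circuit has at most $(1+o(1))2^n/n^2$ gates.*

The proof occupies Section 4.

### 2.2. Lower bound

The next statement is the classical counting bound. We record it with its constant.

**Theorem 2.2 (Lower bound).** *For every $\varepsilon>0$, the proportion of functions $f$ with $L(f)\le(1-\varepsilon)2^n/n^2$ tends to 0.*

See Appendix A.1 for the proof. The two theorems give

$$L(n)\sim\frac{2^n}{n^2}, \tag{2.2}$$

and $L(f)\sim L(n)$ for almost all $f$.

**Remark 2.1.** All but $o(2^n/n^2)$ of the output weights in our circuit equal 1. Large weights in the hidden layer cannot be avoided. If they are integers bounded by a polynomial in $n$, the counting in Appendix A.1 gives a lower bound of order $2^n/(n\log n)$.

**Remark 2.2.** The constants in Section 4 grow very rapidly, and we obtain no useful rate of convergence in (2.2).

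## 3. Extensions

### 3.1. Extension to rectified linear units

Let $L^+(f)$ and $L^+(n)$ be defined as before, with the hidden gates in (1.2) replaced by units $\max\{0,w_0+w_1x_1+\dots+w_nx_n\}$.

**Theorem 3.1.** Upper bound. *Every Boolean function of $n$ variables is a linear combination of at most $(1+o(1))2^n/n^2$ rectified linear units.*

Lower bound. *For every $\varepsilon>0$, the proportion of functions with $L^+(f)\le(1-\varepsilon)2^n/n^2$ tends to 0.*

This is proved in Appendix A.4. In particular, about $2^n/n$ real parameters suffice to interpolate any $2^n$ binary values on the cube.

### 3.2. A related covering problem

For $A\subset\{0,1\}^n$, let $\mathrm{ec}(A)$ be the least number of hyperplanes whose union meets the cube exactly in $A$. Put $\mathrm{ec}(n)=\max_A\mathrm{ec}(A)$, as in [1].

**Theorem 3.2.** *We have $\mathrm{ec}(n)\sim2^n/n^2$.*

This is proved in Appendix A.5.

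## 4. Proof of Theorem 2.1

We first reduce the theorem to finding one large flat set inside an arbitrary bipartite graph. We then build that set as a union of complete bipartite blocks, chosen greedily. Two things must be checked: that the affine hull of the blocks contains no unwanted vertex, and that the greedy choice collects enough points.

We use the Sauer–Shelah lemma [13] twice. It states that a subset of $\{0,1\}^N$ with more than $\sum_{i\le k}\binom Ni$ elements projects onto all of $\{0,1\}^I$ for some set $I$ of $k+1$ coordinates.

### 4.1. Reduction to one large flat set

**Proposition 4.1.** *Uniformly in $A\subset\{0,1\}^n$, the set $A$ can be partitioned into at most $(1+o(1))2^n/n^2$ flat sets.*

Applied in dimension $n-\rho$, this bounds the size of the circuit of Section 2.1 by

$$2^\rho(1+o(1))\frac{2^{n-\rho}}{(n-\rho)^2}+\frac{2^n}{n^3}=(1+o(1))\frac{2^n}{n^2},$$

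which proves the theorem.

We view a set $G\subset\{0,1\}^N\times\{0,1\}^q$ as a bipartite graph between *rows* $y\in\{0,1\}^N$ and *columns* $a\in\{0,1\}^q$.

**Proposition 4.2.** *Let $1/\gamma\ge100$ be an integer and put $\theta=\gamma(5+2\ln(1/\gamma))$. There is $D=D(\gamma)$ such that the following holds for all large $N$ and all $q$ with $\gamma^3N/4\le q\le\gamma^3N$. If at least $2^{N-2q}$ rows have degree at least $N^D$ in $G$, then $G$ contains a flat subset of $\{0,1\}^{N+q}$ with at least $(1-\theta)N^2/q$ points.*

*Proof of Proposition 4.1.* Fix $\gamma$ as above. Let $b$ be the largest power of two not exceeding $\gamma^3n/2$, and put

$$q=b+\lceil\sqrt n\rceil,\qquad N=n-q-b.$$

For large $n$, the pair $(N,q)$ satisfies the assumption of Proposition 4.2.

Index the coordinates of $\{0,1\}^b$ by the elements of $\mathbb F_2^{\log b}$. Call $u\in\{0,1\}^b$ a *centre* if $\sum_iu_i\,i=0$. Every point of $\{0,1\}^b$ is uniquely of the form $u\oplus e_i$ with $u$ a centre, so there are $2^b/b$ centres. For a nonempty set $S$ of coordinates, the set

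$$F_{u,S}=\{u\oplus e_i:i\in S\}$$

is flat. It is defined by the equations $d(z,u)=1$ and $z_i=u_i$ for $i\notin S$.

For each centre $u$ and each nonempty $S$, put

$$G_{u,S}=\big\{(y,a)\in\{0,1\}^N\times\{0,1\}^q:\ \{i:(y,a,u\oplus e_i)\in A\}=S\big\}.$$

The sets $G_{u,S}\times F_{u,S}$ partition $A$. It therefore suffices to partition each $G_{u,S}$ into flat sets.

Remove from $G_{u,S}$ the flat sets supplied by Proposition 4.2, one at a time, for as long as it applies. At the end, at most

$$2^{N-2q}2^q+2^NN^D\le2^{N+1}N^D$$

points remain, and we take them as singletons. For fixed $u$ the sets $G_{u,S}$ are disjoint. Hence the total number of parts is at most

$$\frac{2^b}b\left(\frac{2^{N+q}\,q}{(1-\theta)N^2}+2^b\,2^{N+1}N^D\right)\le 2^n\left(\frac{q/b}{(1-\theta)N^2}+2N^D2^{-\sqrt n}\right).$$

Here $q/b\to1$ and $N\ge(1-\gamma^3-o(1))n$. Letting $n\to\infty$ and then $\gamma\to0$ completes the proof. ∎

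### 4.2. Proof of Proposition 4.2

#### 4.2.1. Vertices in a random span

The first lemma deals with linear combinations of few vectors.

**Lemma 4.1.** *Let $y_1,\dots,y_l$ be independent random points of $\{0,1\}^N$ whose restrictions to a set $I$ of coordinates are uniform on $\{0,1\}^I$. Let $x_1,\dots,x_k\in\mathbb R^N$ be fixed, and let $k+l\le s$. Consider the event that some point of $\{0,1\}^N$ is a linear combination of these vectors in which at least two of the $y_i$ have nonzero coefficients. Its probability is at most $(2N+1)^s(3/4)^{|I|-s}$.*

For the proof, see Appendix A.2.

The second lemma deals with combinations of many vectors. Let $\mathcal O$ be the ring of rationals with odd denominator, so that $\mathcal O/2^\ell\mathcal O=\mathbb Z/2^\ell\mathbb Z$. If vectors in $\mathcal O^d$ are linearly independent modulo 2, then one of their maximal minors is invertible in $\mathcal O$. They therefore extend to a basis of $\mathcal O^d$. This has two consequences:

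- The quotient of $\mathcal O^d$ by their span is a free $\mathcal O$-module.
- A real linear combination of them that lies in $\mathcal O^d$ has all its coefficients in $\mathcal O$.

**Lemma 4.2.** *For every $C>0$ there is an integer $r(C)$ such that the following holds when $h$ is sufficiently large in terms of $C$. Let $m\le h/8$. Let $X_1,\dots,X_m$ be i.i.d. finitely supported vectors in $\mathcal O^d$ such that each residue class modulo 2 has probability at most $2^{-h}$, and let $v\in\mathcal O^d$. Consider the event that $X_1,\dots,X_m$ are linearly independent modulo 2 and that $v$ is a linear combination of them with at least $r(C)$ nonzero coefficients. Its probability is at most $2^{-Ch}$.*

For the proof, see Appendix A.3. The point is that $C$ is arbitrary. We can therefore take a union bound over all vertices of the cube even when $h$ is a small multiple of $N$.

#### 4.2.2. Choice of the blocks

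*Notation.* Put $\delta=\gamma^2$ and $M=\gamma^{-2}$. Choose $\kappa\in(0,1/2)$ whose binary entropy is at most $\delta/2$, and set

$$J=\lceil17/\kappa\rceil,\qquad D=128JM^5.$$

Put $s_J=0$ and, for $g=J,J-1,\dots,1$,

$$r_g=r\big(2(s_g+2)/\kappa\big),\qquad s_{g-1}=s_g+r_g. \tag{4.1}$$

All these constants depend only on $\gamma$. Finally, put

$$m=\lfloor\kappa N/16\rfloor,\qquad t=\lfloor\gamma N/q\rfloor\le4M.$$

From now on $N$ is sufficiently large.

By the Sauer–Shelah lemma, the neighbourhood of any row of degree at least $N^D$ projects onto $\{0,1\}^{I_0}$ for some set $I_0$ of $D$ column coordinates. There are at most $2^q$ choices of $I_0$. Hence a single $I_0$ serves a set $R$ of rows with

$$|R|\ge2^{N-3q}. \tag{4.2}$$

For each $y\in R$ and $i\in I_0$, select one neighbour of $y$ whose restriction to $I_0$ is $e_i$. We call $i$ the *position* of this column. Let $\Gamma(y)$ be the set of the $D$ selected neighbours.

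Let $\mathbf y$ be uniform on $R$. Given $\mathbf y$, let $\mathbf a_1,\mathbf a_2,\dots$ be independent and uniform on $\Gamma(\mathbf y)$, and put $Z_j=(\mathbf a_1,\dots,\mathbf a_{jt})$. For a subspace $W\subset\mathbb F_2^N$, let $j(W)$ be the largest $j\in\{1,\dots,M\}$ such that

$$H(\mathbf y\bmod W\mid Z_j)\ge\delta N. \tag{4.3}$$

If there is no such $j$, put $j(W)=0$. Observe that $j(W)$ does not increase when $W$ grows.

We construct blocks $Y_g\times T_g\subset G$ for $g=1,2,\dots$, where $Y_g=\{y_{g,1},\dots,y_{g,m}\}\subset R$. Let $W_g$ be the span modulo 2 of $Y_1\cup\dots\cup Y_g$, with $W_0=\{0\}$. We stop at the first $g$ for which $j(W_g)=0$.

After step $g$, certain rows are forbidden for later steps. Let $R_g$ be the set of $x\in R$ with the following property: some point of $\{0,1\}^N$ is a linear combination of $x$ and at most $s_0$ rows of $Y_1\cup\dots\cup Y_g$, in which at least two rows of $Y_g$ have nonzero coefficients. The coefficient of $x$ is allowed to be zero.

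We require the following at step $g$.

* **(P1)** We have $|T_g|=t\,j(W_{g-1})$, and the columns of $T_1,\dots,T_g$ all have different positions.
* **(P2)** The $gm$ rows chosen so far are linearly independent modulo 2.
* **(P3)** Suppose that $x_1,\dots,x_s\in\{0,1\}^N$, where $s\le s_g$, together with the rows chosen so far are linearly independent modulo 2. If a point of $\{0,1\}^N$ is a linear combination of all these vectors, then fewer than $r_g$ rows of $Y_g$ have nonzero coefficients.
* **(P4)** The set $Y_g$ is disjoint from $R_1\cup\dots\cup R_{g-1}$, and $|R_g|\le|R|/N$.

Assume that $g-1$ steps have been made and that $j=j(W_{g-1})\ge1$. By (P2) we have $(g-1)m\le N$, so $g\le J$.

*Choice of $T_g$.* Let $\mathcal E$ be the event that $\mathbf y\notin R_1\cup\dots\cup R_{g-1}$ and that the columns in $Z_j$ have distinct positions, none of them used before. These positions are independent and uniform on $I_0$. Thus

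$$P(\mathcal E^c)\le\frac JN+\frac{J(Mt)^2}D\le\frac\delta4.$$

Suppose that, on $\mathcal E$, each value of $Z_j$ were compatible with at most $2^{\delta N/2}$ values of $\mathbf y\bmod W_{g-1}$. Then

$$H(\mathbf y\bmod W_{g-1}\mid Z_j)\le1+\frac{\delta N}4+\frac{\delta N}2<\delta N,$$

contrary to (4.3). Hence there is a set $T_g$ satisfying (P1) that has more than $2^{\delta N/2}$ common neighbours in $R\setminus(R_1\cup\dots\cup R_{g-1})$, pairwise incongruent modulo $W_{g-1}$.

By the choice of $\kappa$, we have $\sum_{i\le\kappa N}\binom Ni\le2^{\delta N/2}$. The Sauer–Shelah lemma therefore gives a subset $B$ of these common neighbours that projects bijectively onto $\{0,1\}^I$, for some set $I$ of more than $\kappa N$ row coordinates.

*Choice of $Y_g$.* Draw $y_{g,1},\dots,y_{g,m}$ independently and uniformly from $B$. We show that (P2)–(P4) hold with probability tending to 1.

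A subspace that contains $W_{g-1}$ with codimension at most $m$ meets $B$ in at most $2^m$ points. So (P2) fails with probability at most $m2^{m-|I|}=o(1)$.

For (P3), fix a target $x_0\in\{0,1\}^N$ and points $x_1,\dots,x_s$ that, together with the earlier rows, are linearly independent modulo 2. Pass to the quotient of $\mathcal O^N$ by the span of the earlier rows and $x_1,\dots,x_s$. The image of $y_{g,i}$ falls in any given residue class modulo 2 with probability at most $2^{s-|I|}\le2^{-\kappa N/2}$. Apply Lemma 4.2 with $h=\kappa N/2$ and $C=2(s_g+2)/\kappa$. By (4.1), the tuple $(x_0,\dots,x_s)$ violates (P3) with probability at most $2^{-(s_g+2)N}$. There are at most $2\cdot2^{(s_g+1)N}$ tuples, so (P3) fails with probability $o(1)$.

The first part of (P4) holds by the choice of $B$. For fixed $x\in R$, Lemma 4.1 and a union bound over the indices of the rows involved give

$$P(x\in R_g)\le(Jm+1)^{s_0}(2N+1)^{s_0+1}(3/4)^{\kappa N-s_0-1}.$$

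This is exponentially small in $N$. By Markov's inequality, $|R_g|\le|R|/N$ with probability tending to 1.

We fix an outcome satisfying (P2)–(P4), which completes step $g$. Let $F=\bigcup_gY_g\times T_g\subset G$ be the set obtained when the process stops.

#### 4.2.3. Flatness

Let $(y,a)$ be a vertex of the cube in the affine hull of $F$. Write $T_g=\{a_{g,1},a_{g,2},\dots\}$ and

$$(y,a)=\sum_{g,i,k}\lambda_{g,i,k}\,(y_{g,i},a_{g,k}),\qquad\sum_{g,i,k}\lambda_{g,i,k}=1.$$

By (P1), the sum $\sum_i\lambda_{g,i,k}$ equals the coordinate of $a$ at the position of $a_{g,k}$. These sums therefore lie in $\{0,1\}$. They add up to 1, so exactly one of them is nonzero, and $a\in T_{g_0}$ for some $g_0$. Putting $c_{g,i}=\sum_k\lambda_{g,i,k}$, we get

$$y=\sum_{g,i}c_{g,i}\,y_{g,i},\qquad\sum_ic_{g,i}=\mathbf 1\{g=g_0\}. \tag{4.4}$$

We first bound the number of nonzero coefficients, going from the last block to the first. Suppose that every block $g'>g$ has fewer than $r_{g'}$ of them. By (4.1), at most $s_g$ rows of the later blocks then occur in (4.4). By (P2), we may take these rows as $x_1,\dots,x_s$ in (P3). Hence block $g$ has fewer than $r_g$ nonzero coefficients. By induction, at most $s_0$ rows occur in (4.4) altogether.

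Suppose that some block has at least two nonzero coefficients, and let $g$ be the last such block. Each later block has at most one. By the second relation in (4.4), a later block other than $g_0$ has none. There are two cases.

* Exactly one later row $x$ occurs. Then $x\in R_g$, contrary to the first part of (P4).
* No later row occurs. Then $R_g=R$, contrary to the second part of (P4).

So every block has at most one nonzero coefficient, and (4.4) gives $y\in Y_{g_0}$. Thus $(y,a)\in F$, and the affine hull of $F$ contains no other vertex.

#### 4.2.4. Evaluation of the size

For $1\le j\le M$, let $V_j$ be the first subspace in the chain $W_0\subset W_1\subset\cdots$ with $j(V_j)<j$. Then $V_1\supset V_2\supset\dots\supset V_M$. The number of blocks with at least $jt$ columns is $\dim V_j/m$. Therefore

$$|F|=t\sum_{j=1}^M\dim V_j. \tag{4.5}$$

Put $\xi_j=\mathbf y\bmod V_j$, let $\xi_0$ be constant, and write $H_j=H(\xi_j)$. Each $\xi_{j-1}$ is a function of $\xi_j$, so $\Delta_j=H_j-H_{j-1}\ge0$. The definition of $V_j$ and (4.2) give

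$$H(\xi_j\mid Z_j)<\delta N,\qquad H_j\ge N-3q-\dim V_j. \tag{4.6}$$

Set $\sigma_0=\gamma N$ and $\sigma_j=H(Z_j\mid\xi_j)/j$ for $j\ge1$. We claim that

$$H(Z_j\mid\xi_{j-1})\le j\sigma_{j-1}. \tag{4.7}$$

For $j=1$, the left side is at most $tq\le\gamma N$. For $j\ge2$, the successive groups of $t$ columns are exchangeable given $\xi_{j-1}$. The increments of $i\mapsto H(Z_i\mid\xi_{j-1})$ are therefore nonincreasing, and so is $H(Z_i\mid\xi_{j-1})/i$. This proves (4.7).

On the other hand, by the symmetry of mutual information and (4.6),

$$H(Z_j\mid\xi_{j-1})-H(Z_j\mid\xi_j)=H(\xi_j\mid\xi_{j-1})-H(\xi_j\mid Z_j,\xi_{j-1})\ge\Delta_j-\delta N.$$

Together with (4.7), this yields $(\Delta_j-\delta N)/j\le\sigma_{j-1}-\sigma_j$. We sum over $j\le M$ and use $\sigma_M\ge0$. With the additional term $\Delta_{M+1}=N-H_M\in[0,N]$, we obtain

$$\sum_{j=1}^{M+1}\frac{\Delta_j}j\le\gamma N+\delta N(1+\ln M)+\frac NM=\gamma N\big(1+\gamma(2+\ln M)\big).$$

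Since $\sum_{j\le M+1}\Delta_j=N$, the Cauchy–Schwarz inequality gives

$$\sum_{j=1}^{M+1}j\Delta_j\ge\frac N\gamma\big(1-\gamma(2+\ln M)\big). \tag{4.8}$$

By (4.6) and $3qM\le3\gamma N\le N$, we also have

$$\sum_{j=1}^{M+1}j\Delta_j=\sum_{j=0}^M(N-H_j)\le2N+\sum_{j=1}^M\dim V_j. \tag{4.9}$$

Finally, $t\ge(1-\gamma^2)\gamma N/q$, because $\gamma N/q\ge\gamma^{-2}$. Combining (4.5), (4.8) and (4.9),

$$|F|\ge(1-\gamma^2)\big(1-\gamma(4+\ln M)\big)\frac{N^2}q\ge(1-\theta)\frac{N^2}q.$$

This proves Proposition 4.2. ∎

## Appendix

### A.1. Proof of Theorem 2.2

Closed affine half-spaces cut at most

$$2\sum_{i\le k}\binom{P-1}i\le2P^k \tag{A.1}$$

different subsets from $P$ points of $\mathbb R^k$; see Cover [4]. So there are at most $2^{n^2+1}$ threshold gates. Once $K$ hidden gates are fixed, the output gate can produce at most $2^{nK+1}$ functions. Hence at most $2^{K(n^2+n+1)+1}$ functions satisfy $L(f)\le K$. For $K\le(1-\varepsilon)2^n/n^2$, this is $o(2^{2^n})$. ∎

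### A.2. Proof of Lemma 4.1

For $j\in I$, let $z_j\in\mathbb R^{l+k}$ list the $j$th coordinates of $y_1,\dots,y_l,x_1,\dots,x_k$. The vectors $z_j$ are independent. Call $c\in\mathbb R^{l+k}$ *admissible* if at least two of its first $l$ entries are nonzero.

If $\alpha,\beta\ne0$, the numbers $0,\alpha,\beta,\alpha+\beta$ take at least three different values. Hence, for a fixed admissible $c$,

$$P\big(\langle c,z_j\rangle\in\{0,1\}\big)\le3/4. \tag{A.2}$$

On the event of the lemma, some admissible $c$ satisfies $\langle c,z_j\rangle\in\{0,1\}$ for all $j\in I$. Choose $I'\subset I$ with $|I'|\le s$ such that $(z_j)_{j\in I'}$ spans all the $z_j$. There are at most $(2N+1)^s$ possibilities for $I'$ together with the values $(\langle c,z_j\rangle)_{j\in I'}$.

Fix one possibility and condition on $(z_j)_{j\in I'}$. Using only these data, select an admissible $c'$ that takes the prescribed values on $I'$. If there is none, this possibility cannot occur. If it does occur, then $\langle c',z_j\rangle=\langle c,z_j\rangle\in\{0,1\}$ for every $j\in I\setminus I'$. By (A.2), this has conditional probability at most $(3/4)^{|I|-s}$. ∎

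### A.3. Proof of Lemma 4.2

We use the weighted Balog–Szemerédi–Gowers theorem in the following form; see Bourgain and Gamburd [3] and the chapter on their method in Tao [14].

> There is an absolute constant $C_0$ with the following property. Let $\nu$ be a symmetric probability measure on a finite abelian group, let $Q\ge2$, and suppose that $\|\nu*\nu\|_2\ge\|\nu\|_2/Q$. Then there are a set $U$ and an element $x$ such that $|U|\le Q^{C_0}\|\nu\|_2^{-2}$, $\nu(x+U)\ge Q^{-C_0}$, and $U+U$ is covered by at most $Q^{C_0}$ translates of $U$.

Here $\|\nu\|_2^2=\sum_x\nu(x)^2$.

**Lemma A.1.** *For every integer $\ell\ge1$ there is $k=k(\ell)$ such that the following holds when $h$ is sufficiently large in terms of $\ell$. Let $X_1,\dots,X_k$ be i.i.d. in $\mathbb G=(\mathbb Z/2^\ell\mathbb Z)^d$, with each coset of $2\mathbb G$ having probability at most $2^{-h}$. Then, for all odd integers $c_1,\dots,c_k$ and all $v\in\mathbb G$,*

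$$P(c_1X_1+\dots+c_kX_k=v)\le2^{-\ell h/2}.$$

*Proof.* Put $j_0=\lceil C_0(2^\ell+\ell)\rceil$, $k=2^{j_0+2}$ and $Q=2^{\ell h/(4j_0)}$. We assume $h\ge4j_0$, so that $Q\ge2$.

Let $\mu$ be the law of $X_1$, let $\nu_0$ be the law of $X_1-X_2$, and put $\nu_{j+1}=\nu_j*\nu_j$. By Parseval's identity,

$$p_j:=\|\nu_j\|_2^2=\frac1{|\mathbb G|}\sum_\chi|\widehat\mu(\chi)|^{2^{j+2}}.$$

This sequence is nonincreasing and at most 1. For odd $c$, the map $\chi\mapsto\chi^c$ permutes the characters. By Fourier inversion and Hölder's inequality, the probability in the statement is therefore at most $p_{j_0}$.

Suppose that $p_{j_0}>2^{-\ell h/2}=Q^{-2j_0}$. Then $p_{j+1}\ge Q^{-2}p_j$ for some $j<j_0$. Apply the theorem above to $\nu_j$. The resulting set satisfies $|U|\le Q^{C_0}2^{\ell h/2}$.

The measure $\nu_j$ gives mass at most $2^{-h}$ to each coset of $2\mathbb G$. So $U$ contains a set $U'$ of at least $2^hQ^{-C_0}$ elements that are pairwise incongruent modulo 2. The sums

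$$u_0+2u_1+\dots+2^{\ell-1}u_{\ell-1},\qquad u_i\in U',$$

are all distinct, as one sees from the first index at which two sequences differ. They lie in the $(2^\ell-1)$-fold sumset of $U$, which has at most $Q^{C_0(2^\ell-2)}|U|$ elements. Therefore

$$\big(2^hQ^{-C_0}\big)^\ell\le Q^{C_02^\ell}\,2^{\ell h/2}.$$

It follows that $2^{\ell h/2}\le Q^{j_0}=2^{\ell h/4}$, a contradiction. ∎

We now prove Lemma 4.2, with $\ell=\lceil6C\rceil$, $k=k(\ell)$ and $r(C)=\ell k$.

On the event in question, $v=\sum_ic_iX_i$ with all $c_i\in\mathcal O$. Group the indices of the nonzero $c_i$ into sets $S_1,S_2,\dots$ according to their 2-adic valuations $\tau_1<\tau_2<\cdots$. If there are fewer than $\ell$ sets, append empty ones. The sequence $(S_1,\dots,S_\ell)$ has at most $(\ell+1)^m\le2^{\ell m}$ possible values. We fix one of them.

Let $\pi_j$ be the quotient map by the span of the $X_i$ with $i\in S_1\cup\dots\cup S_{j-1}$. Condition on these vectors. We may assume that they are independent modulo 2, since otherwise the event fails. The images of the other $X_i$ are then i.i.d. in a free $\mathcal O$-module, and each residue class modulo 2 has probability at most $2^{m-h}\le2^{-7h/8}$.

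On the event, we have

$$v_j:=2^{-\tau_j}\pi_j(v)=\sum_{i\in S_j\cup S_{j+1}\cup\cdots}2^{-\tau_j}c_i\,\pi_j(X_i). \tag{A.3}$$

The coefficients on the right are odd on $S_j$ and even elsewhere. By independence modulo 2, the right side is nonzero modulo 2. So $2^{\tau_j}$ is the largest power of 2 dividing $\pi_j(v)$. In particular, $v_j$ is determined by the vectors on which we have conditioned.

*Case 1: the sets $S_1,\dots,S_\ell$ are all nonempty.* Reducing (A.3) modulo 2 gives $\sum_{i\in S_j}\pi_j(X_i)\equiv v_j$ for $j=1,\dots,\ell$. Reveal the vectors of $S_1,\dots,S_\ell$ in this order. Each congruence has conditional probability at most $2^{-7h/8}$. The probability of this case is thus at most $2^{-7\ell h/8}$.

*Case 2: fewer than $\ell$ of the sets are nonempty.* Then $|S_j|\ge k$ for some $j$. Reduce (A.3) modulo $2^\ell$. There are at most $2^{\ell m}$ possibilities for the residues of the coefficients. Fix one, condition on all the $X_i$ except $k$ of those in $S_j$, and apply Lemma A.1 with $7h/8$ in place of $h$. The probability of this case is at most $2^{\ell m}2^{-7\ell h/16}$.

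Summing over $(S_1,\dots,S_\ell)$ and using $m\le h/8$, we bound the probability of the event by

$$2^{2\ell m-7\ell h/16}\le2^{-3\ell h/16}\le2^{-Ch}.\qquad∎$$

### A.4. Proof of Theorem 3.1

*Upper bound.* Use the partitions of Section 2.1, and replace the gate (2.1) by

$$\max\{0,\ (\rho+1)E(x')+1-d(w,u)\}.$$

This unit vanishes when $E(x')<0$ and equals $\mathbf 1\{w=u\}$ when $E(x')=0$. When $E(x')>0$, it is a positive affine function of $w$. The sum of all units is thus $f(x)+\Phi(x',w)$, where $\Phi(p,\cdot)$ is affine and nonnegative on $\{0,1\}^\rho$ for every $p$. For a large constant $B$,

$$\Phi(x',w)=\sum_{p\in\{0,1\}^{n-\rho}}\max\{0,\ \Phi(p,w)-B\,d(x',p)\}.$$

The total number of units is therefore the same as in Theorem 2.1.

*Lower bound.* Let $K\le(1-\varepsilon)2^n/n^2$. By (A.1), there are at most $2^{K(n^2+1)}$ choices of the $K$ subsets of the cube on which the units are active. Given these subsets, the weighted sum of the units lies in a fixed linear space of dimension at most $K(n+1)=o(2^n)$. By the left side of (A.1), the output gate can then produce only $2^{o(2^n)}$ functions. The total is at most $2^{(1-\varepsilon+o(1))2^n}$. ∎

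### A.5. Proof of Theorem 3.2

The parts constructed in Proposition 4.1 are proper flat subsets of the cube. Each is therefore the intersection of the cube with a hyperplane, which gives the upper bound.

A flat set is determined by $n+1$ of its points, with repetitions allowed. So the cube has at most $2^{n(n+1)}+1$ hyperplane sections, counting the empty one. Covering every subset exactly with at most $K$ hyperplanes requires $(2^{n(n+1)}+1)^K\ge2^{2^n}$. Hence $K\ge(1-o(1))2^n/n^2$. ∎

## References

[1] Aaronson, J., Groenland, C., Grzesik, A., Johnston, T. and Kielak, B. (2021). Exact hyperplane covers for subsets of the hypercube. *Discrete Math.* **344** 112490.

[2] Baum, E.B. (1988). On the capabilities of multilayer perceptrons. *J. Complexity* **4** 193–215.

[3] Bourgain, J. and Gamburd, A. (2008). Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$. *Ann. of Math.* **167** 625–642.

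[4] Cover, T.M. (1965). Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* **14** 326–334.

[5] Green, B., Manners, F. and Tao, T. (2025). Sumsets and entropy revisited. *Random Structures Algorithms* **66**.

[6] Kane, D.M. and Williams, R. (2016). Super-linear gate and super-quadratic wire lower bounds for depth-two and depth-three threshold circuits. In *Proc. 48th ACM Symposium on Theory of Computing*. arXiv:1511.07860.

[7] Lupanov, O.B. (1958). On the synthesis of contact circuits. *Dokl. Akad. Nauk SSSR* **119** 23–26.

[8] Lupanov, O.B. (1973). On the synthesis of circuits from threshold elements. *Problemy Kibernet.* **26** 109–140.

[9] Nechiporuk, E.I. (1964). On the synthesis of circuits from threshold elements. *Problemy Kibernet.* **11** 49–62.

[10] Odlyzko, A.M. (1988). On subspaces spanned by random selections of $\pm1$ vectors. *J. Combin. Theory Ser. A* **47** 124–133.

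[11] Roychowdhury, V., Siu, K.-Y. and Orlitsky, A. (1994). Neural models and spectral methods. In *Theoretical Advances in Neural Computation and Learning*. Boston: Kluwer.

[12] Sakurai, A. (1993). Tighter bounds of the VC-dimension of three-layer networks. In *Proc. World Congress on Neural Networks* **3** 540–543.

[13] Sauer, N. (1972). On the density of families of sets. *J. Combin. Theory Ser. A* **13** 145–147.

[14] Tao, T. (2015). *Expansion in Finite Simple Groups of Lie Type*. Graduate Studies in Mathematics **164**. Providence, RI: Amer. Math. Soc.

[15] Zuev, Yu.A. (1989). Asymptotics of the logarithm of the number of threshold functions of the algebra of logic. *Soviet Math. Dokl.* **39** 512–513.
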